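# Fano fourfolds with wild conic bundle structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there are exactly five smooth Fano fourfolds which admit a conic bundle structure without smooth fibres. We also classify all the smooth Fano varieties which are wild hypersurface bundles over threefolds.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Basic properties of wild hypersurface bundles. 4. The base is a Fano threefold. 5. Wild conic bundles over threefolds. 6. Wild surface bundles over threefolds.

## 1. Introduction

In characteristic two, a conic bundle between smooth varieties can have a double line as every fibre [Kol91]. Such a conic bundle is called *wild*. Mori and Saito determined the Fano threefolds with wild conic bundle structures [MS03], and their list is used in the classification of Fano threefolds in positive characteristic [TanI], [AT]. The purpose of this article is to solve the same problem in dimension four.

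**Theorem 1.1** (Section 5). *Let $k$ be an algebraically closed field of characteristic $p>0$. Let $X$ be a Fano fourfold over $k$, and let $f:X\to S$ be a conic bundle over a smooth projective threefold. Assume that no fibre of $f$ is smooth. Then $p=2$, and $f$ is isomorphic to exactly one of the following. Conversely, each of them is a wild conic bundle whose total space is a Fano fourfold.*

| No. | $\rho(X)$ | $(-K_X)^4$ | $S$ | $X$ |
|---|---|---|---|---|
| 1 | 2 | 240 | $Q$ | $I_2$ |
| 2 | 3 | 240 | $\mathbb P^1\times\mathbb P^2$ | $\mathbb P^1\times Y_2$ |
| 3 | 3 | 256 | $V_7$ | $V_7\times_{\mathbb P^2}Y_2$ |
| 4 | 3 | 192 | $W$ | $W\times_{\mathbb P^2}Y_2$ |
| 5 | 4 | 208 | $(\mathbb P^1)^3$ | $\mathbb P^1\times Z_2$ |

*The symbols in the table have the following meanings.*

1. *$Q\subset\mathbb P^4$ is the smooth quadric, $V_7:=\mathbb P_{\mathbb P^2}(\mathcal O\oplus\mathcal O(1))$, and $W:=\mathbb P(T_{\mathbb P^2})$.*
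2. *$Y_d:=\{\sum_{i=0}^d x_iy_i^p=0\}\subset\mathbb P^d\times\mathbb P^d$, equipped with the first projection.*
3. *For $p=2$, we set $Z_d:=\{z_0^2+\sum_{i=1}^d a_ib_iz_i^2=0\}\subset\mathbb P_{(\mathbb P^1)^d}(\mathcal O\oplus\bigoplus_i\mathrm{pr}_i^*\mathcal O(1))$, where $[a_i:b_i]$ are the coordinates of the $i$-th factor.*
4. *$I_2$ is the incidence variety of Example 3.7.*

In particular, every conic bundle structure on any other Fano fourfold is generically smooth.

Wild conic bundles are the first case of the *wild hypersurface bundles* of [MS03], whose fibres are $p$-fold hyperplanes (Definition 3.1). Over a threefold, the relative dimension is one or two. If it is one and the total space is Fano, then $p=2$ (Lemma 3.3, Lemma 3.4). Hence the next theorem completes the classification over threefolds.

**Theorem 1.2** (Section 6). *Let $f:X\to S$ be a wild hypersurface bundle with $\dim X=5$ and $\dim S=3$. Then $X$ is Fano if and only if one of the following holds.*

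1. *$p\in\{2,3\}$ and $f$ is isomorphic to $Y_3\to\mathbb P^3$.*
2. *$p=2$ and $f$ is isomorphic to $Z_3\to(\mathbb P^1)^3$.*

The earlier classification results known to us all assume $\dim X=2\dim S-1$. Besides Fano threefolds, they cover the cases when $S$ is a product of projective spaces [MS03] or belongs to certain classes of toric varieties [Sat]. We take from [MS03] the exact sequence attached to a wild hypersurface bundle, and the idea of restricting it to rational curves. The varieties $Y_d$ and $Z_d$ also appear there, and $I_2$ is an inseparable analogue of a complex Fano bundle over the quadric (cf. [SSW91]). What is new is that the lists are complete. For a different characteristic-two phenomenon on Fano fourfolds, see [WW].

Two difficulties arise in the proof of Theorem 1.1.

(I) *A foliation on the base.* When $\dim X=2\dim S-1$, the sequence of Mori and Saito computes $T_S$. In Theorem 1.1, it only computes the quotient of $T_S$ by an unknown foliation $\mathcal F$ of rank one. We determine $\mathcal F$ from the lengths of the extremal rays and from Chern numbers.

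(II) *Ampleness of $-K_S$.* In characteristic zero, the base of a conic bundle on a Fano fourfold is Fano [Wiś91, Section 4]. That proof confines the possible bad curves to the locus of non-reduced fibres, which is all of $S$ in our situation. We show instead that a bad extremal ray of $S$ becomes $K$-negative on the smooth threefold $S/\mathcal F$. We then rule out each type of its contraction by computing $c_2$.

**Remark 1.3.** We do not classify wild conic bundles on Fano varieties of dimension at least five. There are examples of Picard number two in every dimension divisible by four (Example 3.7). In dimension six, the base need not be Fano (Example 3.8).

## 2. Preliminaries

### 2.1. Notation

1. All varieties are defined over an algebraically closed field $k$ of characteristic $p>0$. A *Fano variety* is a smooth projective variety with ample anticanonical divisor.
2. A *conic bundle* is a flat projective morphism whose fibres are plane conics. A *rational curve* may be singular.
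3. $\mathbb P(E)$ parametrises the rank one quotients of $E$. A *subbundle* is a subsheaf with locally free quotient.
4. $\mathrm{Fr}$ denotes the absolute Frobenius morphism, and $\nabla$ denotes the canonical connection on $\mathrm{Fr}^*E$. Recall that $E$ is recovered as $\operatorname{Ker}\nabla$, and that $c_i(\mathrm{Fr}^*E)=p^ic_i(E)$.
5. On $\mathbb P^1$, we abbreviate $\bigoplus_i\mathcal O(a_i)$ to $(a_1,\dots,a_n)$.

We often use the following elementary facts on $\mathbb P^1$. In an extension of $(a_1,\dots,a_n)$ by $\mathcal O$, the summands with $a_i\le1$ split off. For $a\ge2$, an extension of $\mathcal O(a)$ by $\mathcal O$ is $(b,a-b)$ for some $0\le b\le a$.

### 2.2. Extremal rays and Fano threefolds

**Theorem 2.1.** *Let $Z$ be a smooth projective threefold. Let $R$ be a $K_Z$-negative extremal ray containing no rational curve $C$ with $-K_Z\cdot C=1$. Then the contraction $g:Z\to T$ of $R$ exists, and one of the following holds.*

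- *(E) $g$ contracts a divisor $D\simeq\mathbb P^2$ with $\mathcal O_Z(D)|_D\simeq\mathcal O(-1)$ to a point.*
- *(C) $T$ is a smooth surface, and $g$ is smooth with fibres $\mathbb P^1$.*
- *(D) $T$ is a curve, and a general fibre is a del Pezzo surface with canonical singularities.*
- *(F) $Z$ is Fano and $\rho(Z)=1$.*

*Proof.* See [Kol91, Main Theorem 1.1] and [AT, Remark 3.4 and Proposition 3.5]. ∎

**Theorem 2.2.** *Let $Z$ be a Fano threefold of index $r$, and write $-K_Z\sim rH$. Then the following hold.*

1. *$H^i(Z,\mathcal O_Z)=0$ for $i>0$, $\operatorname{Pic}Z\simeq\mathbb Z^{\rho(Z)}$, and $-K_Z\cdot c_2(Z)=24$.*
2. *$r\le4$. If $r=4$, then $Z\simeq\mathbb P^3$. If $r=3$, then $Z\simeq Q$. If $r=2$ and $H^3\ge2$, then $|H|$ is base point free.*
3. *If $\rho(Z)\ge2$ and no rational curve $C$ satisfies $-K_Z\cdot C=1$, then $Z$ is one of $\mathbb P^1\times\mathbb P^2$, $V_7$, $W$, $(\mathbb P^1)^3$.*
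4. *If $\rho(Z)=1$, then $c_3(Z)\le4$.*
5. *If $\rho(Z)=1$, then there is a rational curve $C$ with $H\cdot C=1$.*

*Proof.* For (1) and (2), see [TanI, Section 2] and [Meg98].

In (3), $Z$ has no extremal ray of length one. In particular, it is not a blowup along a smooth curve. Then (3) follows from [AT, Theorem 1.1, Theorem 1.2 and Section 6], where such threefolds and the types of their rays are listed.

Since $Z$ is rationally chain connected, its $\ell$-adic Betti number $b_2$ equals $\rho(Z)$ [GJ]. Thus (4) follows from $c_3(Z)=2-2b_1+2b_2-b_3$.

Let us show (5). By [KTI] and [KTII], $Z$ lifts to the ring of Witt vectors, and $H$ lifts by (1). The geometric generic fibre is a Fano threefold whose Picard group is generated by $H$. In characteristic zero, such a threefold contains a rational curve of $H$-degree one [Sho79], [IP99]. Its specialisation is the required curve. ∎

## 3. Basic properties of wild hypersurface bundles

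### 3.1. The foliation and the canonical divisor

**Definition 3.1** (cf. [MS03]). Let $S$ be a smooth projective variety, let $E$ be a vector bundle of rank $d+1\ge3$, and let $X\subset\mathbb P(E)$ be a smooth prime divisor. We call $f:X\to S$ a *wild hypersurface bundle* if every closed fibre is $p$ times a hyperplane of $\mathbb P^d$. A *wild conic bundle* is the case $(p,d)=(2,2)$.

The morphism $f$ in Theorem 1.1 is a wild conic bundle in this sense. Indeed, $X$ embeds in the $\mathbb P^2$-bundle $\mathbb P(f_*\omega_X^{-1})$ [AT, Proposition 3.15], and the generic fibre is a regular conic which is not smooth. A non-smooth conic with nonzero polar form has a non-smooth rational point, and so it is not regular. Hence the polar form vanishes identically. This means that $p=2$ and every fibre is a double line.

**Notation 3.2.** Let $f:X\to S$ be as in Definition 3.1, and set $A:=-K_S$. The equation of $X$ is a section $s$ of $\operatorname{Sym}^pE\otimes M$ for some line bundle $M$. Its value at each closed point is a nonzero $p$-th power. Hence $s$ is a nowhere vanishing section of the subbundle
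$$V:=\mathrm{Fr}^*E\otimes M.$$
We define a vector bundle $N$ of rank $d$ by
$$0\to\mathcal O_S\xrightarrow{\,s\,}V\to N\to0.$$
Using local trivialisations of $M$, we set
$$\theta:T_S\to N,\qquad \partial\mapsto\nabla_\partial s \bmod s.$$
This map does not depend on the trivialisations. Set $\mathcal F:=\operatorname{Ker}\theta$. We may replace $(E,M)$ by $(E\otimes L,M\otimes L^{-p})$ for any line bundle $L$.

**Lemma 3.3** (cf. [MS03, Theorem 1]). *We use Notation 3.2. Then the following hold.*

1. *$\theta$ is surjective, and hence $\dim S\ge d$. Locally, $\mathcal F=\bigcap_{i=1}^d\operatorname{Ker}(du_i)$ for functions $u_1,\dots,u_d$ whose differentials are linearly independent at every point.*
2. *For every morphism $\nu:\mathbb P^1\to S$, the degrees of the summands of $\nu^*V$ are all congruent to $\deg\nu^*M$ modulo $p$.*

*Proof.* Locally on $S$, the divisor $X$ is given by $z_0^p+\sum_{i=1}^d u_iz_i^p=0$, and then $\theta=(du_1,\dots,du_d)$. The differential of this equation is $\sum z_i^p\,du_i$. Every nonzero vector $(z_1,\dots,z_d)$ occurs on each closed fibre. Thus $X$ is smooth if and only if the $du_i$ are independent at every point, and (1) holds. The assertion (2) follows from $\nu^*V=\mathrm{Fr}^*\nu^*E\otimes\nu^*M$. ∎

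**Lemma 3.4.** *We use Notation 3.2. Let $\xi$ be the tautological class on $\mathbb P(N)$. Then there is a finite surjective $S$-morphism $\varphi:X\to\mathbb P(N)$ of degree $p^d$ such that*
$$-pK_X\sim\varphi^*\big((d+1-p)\xi+pA-c_1(N)\big).$$
*In particular, $p\le d$ if $X$ is Fano. When $(p,d)=(2,2)$, $X$ is Fano if and only if $G:=N^\vee\otimes\mathcal O_S(2A)$ is ample.*

*Proof.* The divisor $X$ is the inverse image of $\mathbb P(N)\subset\mathbb P(V)$ under the relative Frobenius morphism $\mathbb P(E)\to\mathbb P(V)$. This gives $\varphi$. For the tautological class $\zeta$ of $\mathbb P(E)$, we have $\varphi^*\xi\sim p\zeta+M$. By adjunction,
$$-K_X\sim(d+1-p)\zeta+A-c_1(E)-M.\tag{3.4.1}$$
Multiplying by $p$ and using $c_1(N)=p\,c_1(E)+(d+1)M$, we get the required formula. For $d=2$, the last assertion follows from $N^\vee\simeq N\otimes(\det N)^{-1}$. ∎

### 3.2. Uniqueness

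**Lemma 3.5.** *Let $X$ and $X^\sharp$ be wild hypersurface bundles over $S$ with the same $M$ and the same $\mathcal F\subset T_S$. Assume that*
$$H^0(S,\mathcal F^\vee)=0\qquad\text{and}\qquad H^0(S,\Omega_S\otimes N^\vee\otimes V)=0,$$
*where $N$ and $V$ belong to $X$. Then $X\simeq X^\sharp$ over $S$.*

*Proof.* Let $\mathcal A$ be the sheaf of differential operators of order at most one on $M$. It is an extension of $T_S$ by $\mathcal O_S$. An operator $P$ with symbol $\partial$ acts on $V$ by
$$P(e\otimes m)=\nabla_\partial e\otimes m+e\otimes Pm.$$
The map $\alpha:\mathcal A\to V$, $P\mapsto Ps$, is $\mathcal O_S$-linear, sends $1$ to $s$, and induces $\theta$. Hence $\alpha$ is surjective and its kernel is a lift of $\mathcal F$ to $\mathcal A$. Such a lift is unique, because $H^0(\mathcal F^\vee)=0$.

Therefore, we may identify $V$ with $V^\sharp$ so that $\alpha=\alpha^\sharp$, and in particular $s=s^\sharp$. The two connections on $V\otimes M^{-1}$ differ by some $\beta\in H^0(\Omega_S\otimes\mathcal{E}nd\,V)$. The equality $\alpha=\alpha^\sharp$ gives $\beta(s)=0$. Thus $\beta\in H^0(\Omega_S\otimes N^\vee\otimes V)=0$. Taking horizontal sections, we obtain an isomorphism $E\simeq E^\sharp$ which carries $s$ to $s^\sharp$. ∎

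The following result is due to Mori and Saito [MS03]. We include a short proof.

**Proposition 3.6.** *We use Notation 3.2. If $S=\mathbb P^d$, then $X\simeq Y_d$ over $S$. If $S=(\mathbb P^1)^d$, then $p=2$ and $X\simeq Z_d$ over $S$.*

*Proof.* Both $Y_d$ and $Z_d$ are smooth by the Jacobian criterion. We have $\mathcal F=0$ and $N=T_S$.

Assume $S=\mathbb P^d$. On a line, $V$ is $(1,\dots,1)$ or $(0,1,\dots,1,2)$. By Lemma 3.3(2), the former holds and we may take $M=\mathcal O(1)$. Then $\Omega_S\otimes N^\vee\otimes V$ has only negative summands on every line, and Lemma 3.5 applies.

Assume $S=(\mathbb P^1)^d$. On a ruling, $V$ is $(0,\dots,0,1,1)$ or $(0,\dots,0,2)$. By Lemma 3.3(2), the latter holds, $p=2$, and we may take $M=\mathcal O_S$. The smooth rational curves of multidegree $(1,\dots,1)$ cover $S$. On such a curve, $T_S=(2,\dots,2)$ and the summands of $V$ have degree at most $2$. Hence Lemma 3.5 applies again. ∎

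By (3.4.1), $Y_d$ is Fano if and only if $p\le d$, whilst $Z_d$ is always Fano.

### 3.3. Examples

**Example 3.7.** Assume $p=2$ and fix $m\ge2$. The polar form of $q:=\sum_{i=1}^m x_{2i-1}x_{2i}$ is symplectic. Let $\Lambda$ be the variety of lines in $\mathbb P^{2m-1}$ which are isotropic for this form. It is a smooth hyperplane section of $\operatorname{Gr}(2,2m)$, so that $-K_\Lambda\sim(2m-1)H$ for the Plücker class $H$. For the smooth quadric $Q_0:=\{w^2=q(x)\}\subset\mathbb P^{2m}$, set
$$I_m:=\{([w:x],\ell)\in Q_0\times\Lambda\mid [x]\in\ell\}.$$
This is a $\mathbb P^{2m-3}$-bundle over $Q_0$. Hence $I_m$ is smooth, $\dim I_m=4m-4$, and $\rho(I_m)=2$.

Let $U$ be the universal subbundle on $\Lambda$. Then $I_m$ is the divisor $w^2=q(x)$ in $\mathbb P_\Lambda(\mathcal O\oplus U^\vee)$. On an isotropic line, $q$ is the square of a linear form. Therefore, $I_m\to\Lambda$ is a wild conic bundle. By (3.4.1), we have $-K_{I_m}\sim\zeta+(2m-2)H$, which is ample on $Q_0\times\Lambda$. If $m=2$, then $\Lambda\simeq Q$.

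**Example 3.8.** Assume $p=2$. On $\mathbb P^3$, let $H$ be a plane and set $E_0:=\mathcal O^{\oplus2}\oplus\mathcal O(1)$. Set $S:=\mathbb P(\mathrm{Fr}^*E_0^\vee)$ and $M:=\mathcal O_S(1)$, and let $E$ be the pullback of $E_0$. For the tautological section $s$ of $\mathrm{Fr}^*E\otimes M$, the map $\theta$ is surjective by the relative Euler sequence. Hence $s$ defines a wild conic bundle $X\to S$ with $\dim X=6$.

The class $\eta:=M+2H$ is nef but not ample, and
$$-K_S\sim3\eta,\qquad -K_X\sim\zeta+2\eta+H.$$
Thus $X$ is Fano and $S$ is not.

## 4. The base is a Fano threefold

**Notation 4.1.** We use Notation 3.2. Assume that $(p,d)=(2,2)$, $\dim S=3$, and $X$ is Fano. Then $\mathcal F$ is a line bundle, and $G=N^\vee\otimes\mathcal O_S(2A)$ is ample (Lemma 3.4). Set $F:=c_1(\mathcal F)$, so that $c_1(N)=A-F$.

### 4.1. The quotient by the foliation

**Lemma 4.2** (cf. [Eke87]). *We use Notation 4.1. There exist a finite purely inseparable morphism $\pi:S\to S'$ of degree two to a smooth projective threefold, and an exact sequence of vector bundles*
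$$0\to N'\to T_{S'}\to L'\to0,$$
*such that $\operatorname{Ker}d\pi=\mathcal F$, $\pi^*N'\simeq N$, and $\pi^*L'\simeq\mathcal F^{\otimes2}$. In particular,*
$$-\pi^*K_{S'}=A+F,\qquad \pi^*c_2(S')=c_2(S)+F\cdot(A-F).$$

*Proof.* Complete $u_1,u_2$ in Lemma 3.3 to étale coordinates $u_1,u_2,u_3$. Then $\mathcal F$ is generated by $\partial/\partial u_3$. Let $\mathcal O_{S'}\subset\mathcal O_S$ be the sheaf of functions killed by $\mathcal F$. Then $S'$ is smooth with étale coordinates $u_1,u_2,v:=u_3^2$, and $\mathcal O_S=\mathcal O_{S'}\oplus\mathcal O_{S'}u_3$. It is projective, since the Frobenius morphism of $S$ factors through $\pi$.

Set $N':=\operatorname{Ker}(dv)$. Another third coordinate has the form $\tilde u_3=a+bu_3$ with $a,b\in\mathcal O_{S'}$. We then have
$$d\tilde v=b^2\,dv,\qquad d\tilde u_3|_{\mathcal F}=b\,du_3|_{\mathcal F}.$$
Hence $N'$ is well defined and $\pi^*L'\simeq\mathcal F^{\otimes2}$. The image of $d\pi$ is $\pi^*N'$, so that $\pi^*N'\simeq N$. The last two formulas follow from $c_2(S)=c_2(N)+F\cdot c_1(N)$. ∎

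**Lemma 4.3.** *We use Notation 4.1. Let $C$ be a rational curve on $S$ and set $C':=\pi(C)$. Then the following hold.*

1. *$A\cdot C\ne1$.*
2. *If $A\cdot C\le0$, then $-K_{S'}\cdot C'\ge2$. If moreover $-K_{S'}\cdot C'=2$, then $N'$ is $(-1,-1)$ on the normalisation of $C'$.*

*Proof.* Let $\nu:\mathbb P^1\to C$ be the normalisation, and write $\nu^*N=(a_1,a_2)$ with $a_1\le a_2$. Since $G$ is ample,
$$a_2<2A\cdot C.\tag{4.3.1}$$
If the composite $T_{\mathbb P^1}\to\nu^*T_S\to\nu^*N$ is nonzero, then $a_2\ge2$. In this case $A\cdot C\ge2$, and there is nothing to prove. Hence we may assume that $d\nu$ factors through $\nu^*\mathcal F$.

Then $d(\pi\circ\nu)=0$, and so $C\to C'$ has degree two. Write $N'$ as $(b_1,b_2)$ on the normalisation of $C'$, so that $a_i=2b_i$. The nonzero map $T_{\mathbb P^1}\to\nu^*\mathcal F$ is locally given by $d(u_3\circ\nu)/dt$. In characteristic two, the derivative of a power series has only even exponents. Hence all the zeros of this map have even order, and $F\cdot C$ is even. Therefore,
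$$A\cdot C=F\cdot C+2b_1+2b_2$$
is even. Thus (1) holds.

Let us show (2). We have $L'\cdot C'=F\cdot C$, and (4.3.1) gives $b_i\le A\cdot C-1$. Hence
$$-K_{S'}\cdot C'=F\cdot C+b_1+b_2=A\cdot C-b_1-b_2\ge2-A\cdot C\ge2.$$
Equality forces $A\cdot C=0$ and $b_1=b_2=-1$. ∎

### 4.2. Ampleness of $-K_S$

**Theorem 4.4.** *We use Notation 4.1. Then $S$ is a Fano threefold.*

*Proof.* By the cone theorem [Mor82], $\operatorname{NE}(X)$ is spanned by finitely many rational curves. The same then holds for $\operatorname{NE}(S)=f_*\operatorname{NE}(X)$. Suppose that $A$ is not ample. By Kleiman's criterion, there is an extremal ray $R$ of $\operatorname{NE}(S)$ with $A\cdot R\le0$.

The purely inseparable morphism $\pi$ identifies the cones of curves of $S$ and $S'$, as well as their rational curves. By Lemma 4.3(2), the ray $\pi_*R$ satisfies the assumptions of Theorem 2.1. Let $g:S'\to T$ be its contraction.

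**Step 1.** *The cases (E), (D) and (F) do not occur.*

*Proof of Step 1.* In each case there is a prime divisor $D$ such that $g(D)$ is a point and $c_2(S')\cdot D\ge0$.

- In (E), the exceptional plane satisfies $c_2(S')\cdot D=3-3=0$.
- In (D), the Riemann–Roch theorem gives $c_2(S')\cdot D=12\chi(\mathcal O_D)-K_D^2\ge3$ for a general fibre $D$.
- In (F), any prime divisor works by Theorem 2.2(1).

All the curves on $\pi^{-1}(D)$ belong to $R$, so that $-A$ is nef on $\pi^{-1}(D)$. Hence $N^\vee=G\otimes\mathcal O_S(-2A)$ is ample there, and $N'^\vee|_D$ is ample. It follows that $-c_1(N')|_D$ is ample. Taking the top self-intersection of the tautological class on $\mathbb P(N'^\vee|_D)$, we also get
$$(c_1(N')^2-c_2(N'))\cdot D>0.$$
Since $-K_{S'}|_D$ is ample, we obtain
$$c_2(S')\cdot D=\big(c_2(N')+c_1(N')\,c_1(L')\big)\cdot D<c_1(N')\cdot(-K_{S'})\cdot D<0.$$
This contradiction proves Step 1.

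**Step 2.** *The case (C) does not occur.*

*Proof of Step 2.* Set $\tau:=-K_{S'/T}$ and $t:=-K_T$. The class $\tau$ has degree two on the fibres. Since $g$ has no singular fibre, we have $g_*(\tau^2)\equiv0$ [AT, Proposition 3.16]. The relative tangent sequence gives $g_*c_2(S')\equiv2t$.

By Lemma 4.3(2), $N'$ is $(-1,-1)$ on every fibre. Hence there is a Cartier divisor $w$ on $T$ such that
$$c_1(N')=-\tau+g^*w,\qquad c_1(L')=2\tau+g^*(t-w).$$
Moreover, $\mathcal{E}nd\,N'$ is a pullback from $T$, and so is its second Chern class $4c_2(N')-c_1(N')^2$. Therefore,
$$g_*c_2(N')\equiv\tfrac14g_*(c_1(N')^2)\equiv-w,\qquad g_*(c_1(N')\,c_1(L'))\equiv6w-2t.$$
The sum of these two classes is $g_*c_2(S')\equiv2t$. Thus $5w\equiv4t$, that is,
$$t\equiv5(t-w).\tag{4.4.1}$$

On the other hand, $c_1(G)=3c_1(N)+4F$ is the pullback of
$$B:=3c_1(N')+2c_1(L')=\tau+g^*(w+2t).$$
Hence $B$ is ample. For an ample divisor $H$ on $T$, we get
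$$0<B^2\cdot g^*H=4(w+2t)\cdot H=\tfrac{56}{5}\,t\cdot H.$$
Thus $K_T$ is not nef. By the cone theorem, there is a curve $\gamma$ on $T$ with $1\le t\cdot\gamma\le3$. This contradicts (4.4.1), and Step 2 is proved.

Step 1 and Step 2 exhaust the cases of Theorem 2.1. Therefore, $A$ is ample. ∎

## 5. Wild conic bundles over threefolds

In this section, we prove Theorem 1.1. We treat the cases $\rho(S)=1$ and $\rho(S)\ge2$ separately.

### 5.1. Case $\rho(S)=1$

**Lemma 5.1.** *We use Notation 4.1. Assume that $\rho(S)=1$. Then $S\simeq Q$, $\mathcal F\simeq\mathcal O_Q(1)$, and $(-K_X)^4=240$.*

*Proof.* By Theorem 4.4, $S$ is Fano. Let $r$ be its index. Set $\delta:=A^3$ and write $F\equiv\kappa A$, where $\kappa\in\frac1r\mathbb Z$. We have
$$c_2(N)=c_2(S)-\kappa(1-\kappa)A^2,$$
$$c_1(G)=(3+\kappa)A,\qquad c_2(G)=c_2(S)+(\kappa^2+\kappa+2)A^2.$$
By Lemma 3.4 and $A\cdot c_2(S)=24$, it holds that
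$$4(-K_X)^4=c_1(G)^3-2c_1(G)c_2(G)=(3+\kappa)\big((5-\kappa)(1+\kappa)\delta-48\big).\tag{5.1.1}$$
Since $G$ is ample, we have $3+\kappa>0$. Then (5.1.1) implies $\kappa>-1$.

By Lemma 4.2, $S'$ is therefore a Fano threefold as well. Pulling back $-K_{S'}\cdot c_2(S')=24$, we get
$$48=(1+\kappa)\big(24+\kappa(1-\kappa)\delta\big).$$
Equivalently, $\kappa=1$ or $\kappa(1+\kappa)\delta=24$. In either case, $\kappa>0$ and
$$c_3(S)=F\cdot c_2(N)=24\kappa-\kappa^2(1-\kappa)\delta=\frac{48\kappa^2}{1+\kappa}.$$
Now $c_3(S)\le4$ (Theorem 2.2(4)) gives $\kappa\le1/3$. Since $r\le4$, we obtain $\kappa\in\{1/4,1/3\}$. The value $\kappa=1/4$ would give $\delta=384/5$, which is absurd. Hence $\kappa=1/3$, $r=3$, and $\delta=54$. The assertion follows from Theorem 2.2(2) and (5.1.1). ∎

**Proposition 5.2.** *We use Notation 4.1. If $\rho(S)=1$, then $f$ is isomorphic to No. 1.*

*Proof.* By Lemma 5.1 and Example 3.7, it is enough to show that $X$ is uniquely determined over $Q$. We check the assumptions of Lemma 3.5.

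The space $H^0(T_Q(-1))$ is the kernel of
$$k^5=H^0(T_{\mathbb P^4}(-1)|_Q)\to H^0(\mathcal O_Q(1)).$$
This kernel is the radical of the polar form of $Q$, which is one-dimensional. Hence $\mathcal F\subset T_Q$ is uniquely determined. We also have $H^0(\mathcal F^\vee)=0$.

Since $(\det E)^{2}\otimes M^{3}\simeq\det N\simeq\mathcal O_Q(2)$, the line bundle $M$ is a square. Thus we may take $M=\mathcal O_Q$.

On a smooth plane section of $Q$, we have $T_Q=(2,2,2)$. Its quotient $N$ has degree four, and hence $N=(2,2)$. Then the summands of $V$ have degree at most $2$, and those of $\Omega_Q\otimes N^\vee\otimes V$ are negative. These conics cover $Q$, so this bundle has no nonzero section. ∎

### 5.2. Case $\rho(S)\ge2$

**Lemma 5.3.** *We use Notation 4.1. Assume that $\rho(S)\ge2$. Then $S$ is one of $\mathbb P^1\times\mathbb P^2$, $V_7$, $W$, $(\mathbb P^1)^3$. Moreover, $\mathcal F=T_{S/T}$ for a $\mathbb P^1$-bundle structure $g:S\to T$ with $T=\mathbb P^2$ or $T=\mathbb P^1\times\mathbb P^1$.*

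*Proof.* The first assertion follows from Theorem 4.4, Lemma 4.3(1), and Theorem 2.2(3).

On a fibre $\ell$ of a $\mathbb P^1$-bundle $S\to T$, we have $T_S=(0,0,2)$. Hence $F\cdot\ell>0$ implies $\mathcal F=T_{S/T}$. Suppose that $F\cdot\ell\le0$ for all the $\mathbb P^1$-bundle structures. We shall derive a contradiction from
$$c_3(T_S\otimes\mathcal F^{-1})=0,\tag{5.3.1}$$
which holds because $\mathcal F$ is a subbundle. Note that $T_{\mathbb P^2}$ has no line subbundle, since $c_2(T_{\mathbb P^2}(-m))=m^2-3m+3\ne0$.

Assume that $S\ne V_7$. We claim that $-F$ is nef. For $W$ and $(\mathbb P^1)^3$, this holds because the fibres $\ell$ span $\operatorname{NE}(S)$. For $\mathbb P^1\times\mathbb P^2$, we also need that $\mathcal F$ is not ample on a plane $P=\{\mathrm{pt}\}\times\mathbb P^2$. If it were, then $\mathcal F|_P\subset T_P\oplus\mathcal O_P$ would be a subbundle of $T_P$. This proves the claim. As $T_S$ is globally generated, we get
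$$c_3(T_S\otimes\mathcal F^{-1})=\sum_{i=0}^3c_{3-i}(S)\cdot(-F)^i\ge c_3(S)>0,$$
contrary to (5.3.1).

Assume that $S=V_7$, which is the blowup of $\mathbb P^3$ at a point. Let $H$ and $h$ be the pullbacks of the hyperplane classes of $\mathbb P^3$ and $\mathbb P^2$, respectively. On the exceptional plane $P$, the subbundle $\mathcal F|_P$ is not contained in $T_P$. Hence it has a nonzero map to the normal bundle $\mathcal O_P(-1)$. Together with $F\cdot\ell\le0$, this shows that $-F=h+B$ for a nef divisor $B$. Since $c_1(T_{S/\mathbb P^2})=2H-h$, we obtain
$$c_3(T_S\otimes\mathcal F^{-1})=(2H+B)\cdot(7h^2+5h\cdot B+B^2)\ge14,$$
again contrary to (5.3.1). ∎

**Proposition 5.4.** *We use Notation 4.1. If $\rho(S)\ge2$, then $f$ is isomorphic to one of Nos. 2–5.*

*Proof.* Take $g:S\to T$ as in Lemma 5.3. Then $N\simeq g^*T_T$, and hence $V$ is trivial on every fibre $\ell$. Thus $E|_\ell=(e,e,e)$, where $2e=-M\cdot\ell$. After twisting $E$ by a power of the tautological bundle of $g$, we may assume that $E$ and $M$ are trivial on all the fibres.

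Then $E$, $M$, and $s$ are pullbacks from $T$. In other words, $X=S\times_TY$ for a conic bundle $Y\to T$ whose fibres are double lines. Since $X\to Y$ is smooth and surjective, $Y$ is a smooth variety. By Proposition 3.6, $Y$ is $Y_2$ or $Z_2$. ∎

*Proof of Theorem 1.1.* By Proposition 5.2 and Proposition 5.4, $f$ appears in the table. It remains to check the converse and the invariants.

No. 1 is treated in Example 3.7 and Lemma 5.1. Nos. 2 and 5 are products of Fano varieties. For Nos. 3 and 4, let $h$ be the pullback of a line under $S\to\mathbb P^2$, and let $H$ be the other generator of the nef cone. Then $-K_S\sim2H+2h$. The smooth divisor $X\subset S\times\mathbb P^2$ has class $h+2h'$, where $h'$ is the class of a line on the second factor. Hence $-K_X\sim2H+h+h'$ is ample.

In Nos. 2–5, write $S=\mathbb P_T(\mathcal W)$. Then $X$ is a $\mathbb P^1$-bundle over $Y\in\{Y_2,Z_2\}$, which gives $\rho(X)$. The square of $K_{X/Y}$ is the pullback of $\Delta:=c_1(\mathcal W)^2-4c_2(\mathcal W)$, and hence
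$$(-K_X)^4=8(-K_Y)^3+16\deg\Delta.$$
By (3.4.1), we have $(-K_{Y_2})^3=30$ and $(-K_{Z_2})^3=26$. The values of $\deg\Delta$ for Nos. 2, 3, 4, 5 are $0,1,-3,0$, respectively. This gives the listed degrees. Finally, the pairs $(\rho(X),(-K_X)^4)$ distinguish the five fourfolds. ∎

## 6. Wild surface bundles over threefolds

**Notation 6.1.** We use Notation 3.2. Assume that $d=\dim S=3$ and $X$ is Fano. Then $N=T_S$. By Lemma 3.4, we have $p\in\{2,3\}$, and $\xi+\lambda A$ is ample on $\mathbb P(T_S)$, where
$$\lambda:=\frac{p-1}{4-p}=\begin{cases}1/2&(p=2),\\ 2&(p=3).\end{cases}$$
On the normalisation of a rational curve $C$, write $T_S=(a_1,a_2,a_3)$ with $a_1\le a_2\le a_3$. Then
$$a_1>-\lambda A\cdot C,\qquad a_3\ge2,\qquad a_1+a_2+a_3=A\cdot C.\tag{6.1.1}$$

**Lemma 6.2.** *We use Notation 6.1. Then $S$ is Fano, and no rational curve $C$ satisfies $A\cdot C=1$.*

*Proof.* By (6.1.1), we have $(1+3\lambda)A\cdot C>0$ for every rational curve $C$. Since $\operatorname{NE}(S)=f_*\operatorname{NE}(X)$ is spanned by finitely many rational curves, $A$ is ample.

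Suppose $A\cdot C=1$. Then (6.1.1) implies that $p=3$ and $T_S$ is $(-1,0,2)$ or $(-1,-1,3)$. In the former case, $V$ has both $\mathcal O(-1)$ and $\mathcal O$ as summands. In the latter case, $V=(-1,-1,b,3-b)$ for some $b$. Each of these contradicts Lemma 3.3(2). ∎

### 6.1. Case $\rho(S)=1$

**Proposition 6.3.** *We use Notation 6.1. If $\rho(S)=1$, then $S\simeq\mathbb P^3$.*

*Proof.* Write $A\sim rH$, where $r$ is the index. By Theorem 2.2(5), there is a rational curve $C$ with $H\cdot C=1$. Lemma 6.2 gives $r\ge2$. If $r=3$, then $C$ is a line on $Q$ and $T_S|_C=(0,1,2)$. Then $V|_C$ has both $\mathcal O$ and $\mathcal O(1)$ as summands, contrary to Lemma 3.3(2). Suppose $r=2$. It suffices to derive a contradiction.

Assume $p=2$. By (6.1.1), we have $T_S=(0,0,2)$ on every rational curve of $H$-degree one. These curves are free and cannot break. Hence a component of their parameter space is a smooth projective surface. Its universal family $\mathcal U$ is a smooth $\mathbb P^1$-fibration, and the evaluation morphism $e:\mathcal U\to S$ is smooth [Kol96, II.2 and II.3.5]. Thus $e$ is finite étale, and $\mathcal U$ is a Fano threefold. By Theorem 2.2(1),
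$$1=\chi(\mathcal O_{\mathcal U})=(\deg e)\,\chi(\mathcal O_S)=\deg e.$$
This contradicts $\rho(S)=1$.

Assume $p=3$. For a bundle of rank four, the class $8c_2-3c_1^2$ is unchanged by twisting with a line bundle. Since $c(T_S)=c(V)$, we get
$$96-12H^3=(8c_2(S)-3A^2)\cdot H=9\,(8c_2(E)-3c_1(E)^2)\cdot H.$$
Hence $H^3\ne1$, and $|H|$ is base point free (Theorem 2.2(2)). It maps $C$ birationally onto a line, so $C$ is smooth. Therefore, $\mathcal O(2)$ is a subbundle of $T_S|_C$.

The four degrees of $V|_C$ are congruent modulo $3$ and their sum is $2$. Hence each of them is congruent to $2$. A negative summand of $V|_C$ is also a summand of $T_S|_C$, so it has degree $-1$ by (6.1.1). Thus $V|_C$ is $(-1,-1,-1,5)$ or $(-1,-1,2,2)$. The former has no nowhere vanishing section. The latter gives $T_S|_C=(-1,-1,4)$, which has no subbundle $\mathcal O(2)$. This is absurd. ∎

### 6.2. Case $\rho(S)\ge2$

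**Proposition 6.4.** *We use Notation 6.1. If $\rho(S)\ge2$, then $S\simeq(\mathbb P^1)^3$.*

*Proof.* By Lemma 6.2, $S$ is one of the four threefolds in Theorem 2.2(3). On a fibre $\ell$ of any $\mathbb P^1$-bundle structure, we have $T_S=(0,0,2)$. By Lemma 3.3(2), it follows that $V|_\ell=(0,0,0,2)$, $p=2$, and $M\cdot\ell$ is even.

If $S=\mathbb P^1\times\mathbb P^2$, then $T_S=(0,1,2)$ on a line in a plane, contrary to Lemma 3.3(2). If $S=V_7$, then a line in the exceptional plane has $A\cdot C=2$ and $a_1=-1$, contrary to (6.1.1). If $S=W$, then $M$ has even degree on both rulings, and we may take $M=\mathcal O_S$. We then get $6=c_3(W)=c_3(V)=8c_3(E)$, which is absurd. ∎

*Proof of Theorem 1.2.* If $X$ is Fano, then $p\le3$, and $S$ is $\mathbb P^3$ or $(\mathbb P^1)^3$ (Proposition 6.3, Proposition 6.4). Then Proposition 3.6 determines $X$. The converse follows from (3.4.1). ∎
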